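# Borel summability and renormalons of the two-dimensional many-body delta-Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the renormalized perturbation series of the two-dimensional $N$-body delta-Bose gas, whose semigroup gives the moments of the critical stochastic heat flow. For every $N\ge3$ we prove that the semigroup is the Borel sum of this series at every coupling, and we locate the first singularity of the Borel transform. The renormalon at $u=-1$, which is present in individual diagrams, cancels in their sum for all $N$. For generic data the first singularity lies at $u=-2$ when $N\ge4$, and at $u=-3$ for three bosons.

**Contents.** 1. Introduction. 2. The Borel transform. 3. Cancellation of the leading renormalon. 4. Three-body renormalons. 5. The four-body renormalon. 6. The semigroup.

## 1 Introduction

The two-dimensional delta-Bose gas has the formal Hamiltonian
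$$-\frac12\sum_{j=1}^N\Delta_{z^j}-\Lambda\sum_{i<j}\delta(z^j-z^i),\qquad z^j\in\mathbb C.$$
Renormalization trades $\Lambda$ for the two-body binding energy $\beta=e^\theta$ and produces a self-adjoint operator $H_\theta$ on $L^2(\mathbb C^N)$. The interaction disappears as $\theta\to-\infty$, and the small parameter is the renormalized coupling $g=-1/\theta$. The model is the $N$-particle sector of nonrelativistic $|\phi|^4$ theory in $2+1$ dimensions, which is just renormalizable and asymptotically free [3]. We ask whether the perturbation series in $g$ determines the model, and how fast it diverges.

### 1.1 Analytic and probabilistic solutions

The operator $H_\theta$ was constructed in [10, 11] and obtained as a limit of mollified Hamiltonians in [14, 15]. Its semigroup gives the moments of the critical stochastic heat flow [4, 6, 15, 24]. Recent work such as [13, 19] concerns large $N$. Here $N$ is fixed and the order of perturbation theory is large.

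Chen [7, 8] represents the semigroup by diffusions whose particles touch. Our starting point is his joint law of the relative motion of one pair and its local time at contact [7, Theorem 2.1 (2°)]. It involves $\beta$ through the weight $\beta^u\tau^{u-1}/\Gamma_{\rm Euler}(u)$, where $u$ is the local time. Since $\beta^u=e^{-u/g}$, the local time can be read as a Borel variable. We continue its $N$-body analogue to negative values.

### 1.2 Renormalons

In a just renormalizable theory, one diagram of order $n$ can have size $n!$. Lautrup [18], 't Hooft [16] and Parisi [21] predicted corresponding singularities of the Borel transform, called renormalons, at positions fixed by power counting. See [1] for a review and [2] for the $1/N$ expansion. Local existence of the Borel transform is known for $\phi^4_4$ [5], and Borel summability for the massive Gross–Neveu model [12].

The difficulty in showing that a renormalon is present is that diagrams may cancel. Suslov [23] has argued that they do so in $\phi^4_4$. The work closest to ours is by Pazarbaşı and Van den Bleeken [22]. They exhibit a renormalon for one particle in a planar delta potential, at second order in an auxiliary potential, and point to many-particle scattering as a natural setting. We know of no earlier determination of a Borel singularity of the many-body delta-Bose gas.

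### 1.3 Main results of this paper

Put $\Delta=\frac12\sum_j\Delta_{z^j}$ and $G_\lambda=(\lambda-\Delta)^{-1}$. A function is *symmetric* if it is invariant under permutations of the particles. Set
$$R_3=3,\qquad R_N=2\quad(N\ge4).$$

**Theorem 1.1.** *Let $N\ge3$ and $\lambda,t>0$.*

**(1°)** *For $f,h\in H^1(\mathbb C^N)$ there are functions $\mathcal B_\lambda(u)$ and $b_t(u)$, independent of $\theta$, such that*
$$\langle h,(H_\theta+\lambda)^{-1}f\rangle=\langle h,G_\lambda f\rangle+\int_0^\infty e^{\theta u}\mathcal B_\lambda(u)\,du\qquad(\theta<\log\lambda-C_0),\tag{1.1}$$
$$\langle h,e^{-tH_\theta}f\rangle=\langle h,e^{t\Delta}f\rangle+\int_0^\infty e^{\theta u}b_t(u)\,du\qquad(\theta\in\mathbb R),\tag{1.2}$$
*where $C_0=C_0(N)$. Both functions are holomorphic in $\{\operatorname{Re}u>-2\}$ and of exponential type in every smaller closed half-plane. If $N=3$ and $f,h\in H^2$ are symmetric, then $-2$ can be replaced by $-3$.*

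**(2°)** *Let $h=f$ be a Schwartz function and $F=G_\lambda f$.*

- *(a) If $N\ge4$ and $F\not\equiv0$ on $\{z^1=z^2=z^3=z^4\}$, then $\mathcal B_\lambda$ is singular at $u=-2$. This covers every nonzero $f\ge0$.*
- *(b) If $N=3$ and some first derivative of $F$ normal to $\{z^1=z^2=z^3\}$ is not identically zero there, then $\mathcal B_\lambda$ is singular at $u=-2$.*
- *(c) If $N=3$, $f$ is symmetric, and for some $y$ the Hessian of $x\mapsto F(y+x,y+x,y-2x)$ at $0$ is not a multiple of the identity, then $\mathcal B_\lambda$ is singular at $u=-3$.*

**(3°)** *For a residual set of pairs $(\varphi,\psi)$ of real Schwartz functions on $\mathbb C$, the function $b_t$ of $h=\varphi^{\otimes N}$, $f=\psi^{\otimes N}$ is singular at $u=-R_N$.*

Integration by parts in (1.1) or (1.2) gives the perturbation series $\sum_na_ng^{n+1}$, where $a_n$ is the $n$-th derivative at $0$ of $\mathcal B_\lambda$ or $b_t$. So these functions are its Borel transforms, and (1°) is Borel summability. Parts (2°) and (3°) give their exact radius of convergence.

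Let $\mathscr Z^\theta$ be the critical stochastic heat flow as normalized in [24]. It is shown there that
$$\mathbb E\prod_{j=1}^N\mathscr Z^\theta_{0,t}(\varphi_j\otimes\psi_j)=\Big\langle\bigotimes_j\varphi_j,\;e^{-tH_\theta}\bigotimes_j\psi_j\Big\rangle .$$
Theorem 1.1 therefore has the following consequence.

**Corollary 1.2.** *For Schwartz test functions and every $\theta\in\mathbb R$, these moments are the Borel sums (1.2) of their weak-disorder expansions. For $N\ge3$ and a residual set of $(\varphi,\psi)$, the coefficients of $\mathbb E[\mathscr Z^\theta_{0,t}(\varphi\otimes\psi)^N]$ satisfy*
$$\limsup_{n\to\infty}|a_n/n!|^{1/n}=1/R_N .$$

The proof of Theorem 1.1 has two parts. Three colliding particles create logarithmic singularities, and one expects each order of perturbation theory to raise the power of the logarithm. We show that the power stops growing, which removes the renormalon at $-1$. For three bosons, the corresponding fact about wave functions is the $\log^3$ law at triple collisions in [17].

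The same mechanism could remove the next renormalon, because the four-body exponent is also an integer. We show that it does not, by proving that a Fuchsian equation in a Banach space has nontrivial monodromy. The use of Mellin symbols for contact interactions goes back at least to Minlos and Faddeev [20].

We do not determine the type of the first singularity or continue the Borel transform past it. For the semigroup, the singularity is established for generic data only.

**Remainder of this paper.** Section 2 defines $\mathcal B_\lambda$. Section 3 proves (1°) for the resolvent. Sections 4 and 5 prove (2°), and Section 6 treats the semigroup.

**Frequently used notation.** We write $\langle P\rangle=(1+|P|^2)^{1/2}$, and $p\cdot q$ is the real inner product on $\mathbb C$. The orthogonal projection onto $Y$ is $\pi_Y$. Constants in $\lesssim$ and $O(\cdot)$ may depend on $N$ and are locally uniform in exponents. Put $\Sigma=\{\lambda\ne0:|\arg\lambda|\le3\pi/4\}$.

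## 2 The Borel transform

In this section we express $\mathcal B_\lambda$ through the semigroup of one operator $\Gamma$.

Give $X=\mathbb C^N$ the norm $|z|^2=2\sum_j|z^j|^2$, so that its Laplacian is $\Delta$. This changes volumes by an immaterial constant. Unless stated otherwise, functions are identified with their unitary Fourier transforms. Thus $H^r(Y)=L^2(Y,\langle P\rangle^{2r}dP)$ for a subspace $Y$.

For a pair $\sigma=\{i,j\}$ let $X_\sigma=\{z^i=z^j\}$ and $\pi_\sigma=\pi_{X_\sigma}$. Set $\mathcal H^r=\bigoplus_\sigma H^r(X_\sigma)$ and $\mathcal H=\mathcal H^0$. We use the bilinear pairing $(\eta,\xi)=\sum_\sigma\int\eta_\sigma\xi_\sigma$. For $\lambda\in\Sigma$ and $\sigma\ne\tau$, define
$$(TF)_\sigma(P)=\frac1{2\pi}\int_{X_\sigma^\perp}F(P+q)\,dq,\qquad(\eta,B_{\sigma\tau}\xi)=\frac1\pi\int_X\frac{\eta(\pi_\sigma P)\,\xi(\pi_\tau P)}{|P|^2+\lambda}\,dP.\tag{2.1}$$
In position space, $T$ is restriction to the collision planes. Let $B_{\sigma\sigma}=0$, let $D$ be multiplication by $\log(|P|^2+\lambda)$, and put
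$$\Gamma=\Gamma(\lambda)=D-B .$$
This operator is symmetric for $(\cdot,\cdot)$.

The only fact about the model that we quote is the following [10, 11, 14, 15]. The operator $H_\theta$ is self-adjoint and bounded below, and for large $\lambda>0$,
$$(H_\theta+\lambda)^{-1}=G_\lambda+4\pi\,G_\lambda T^*(\Gamma(\lambda)-\theta)^{-1}TG_\lambda.\tag{2.2}$$
Expanding in $B$ gives the diagrammatic series of [15].

A *flat* is a subspace $Y=X_\sigma\cap X_\tau$ with $\sigma\ne\tau$. Let $\mathcal E_Y=\{\sigma:X_\sigma\supset Y\}$ and $n_Y=|\mathcal E_Y|$. Then $n_Y=3$ for a triple collision and $n_Y=2$ for two disjoint pairs.

Write $X_\sigma=Y\oplus\mathbb Ce^Y_\sigma$ with $e^Y_\sigma$ a real unit vector orthogonal to $Y$. For a triple we take the three vectors proportional to permutations of $(1,1,-2)$. The inner product $c$ of two distinct vectors $e^Y_\sigma$ is then $-1/2$ if $n_Y=3$, and $0$ if $n_Y=2$. In the coordinates $P=k+pe_\sigma^Y$, a change of variables in (2.1) gives
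$$(B_{\sigma\tau}\xi)(k,\cdot)=B^{|k|^2+\lambda}\xi(k,\cdot),\qquad B^\mu\xi(p)=\frac1\pi\int_{\mathbb C}\frac{\xi(q)\,dq}{|p|^2+|q|^2-2c\,p\cdot q+(1-c^2)\mu}.\tag{2.3}$$

When $|\lambda|=1$, we often put $\kappa=\langle k\rangle$ and replace $p$ by $\kappa p$. This turns $\langle P\rangle$ into $\kappa\langle p\rangle$ and (2.3) into $B^\zeta$, where $\zeta=(|k|^2+\lambda)/\kappa^2$ lies in a compact subset of $\Sigma$. We call these the *scaled variables*. All estimates in them are uniform in $\zeta$.

A function on $\mathbb C$ has *angular momentum* $m$ if it is $e^{im\arg p}$ times a radial function. The operator $B^\mu$ preserves angular momentum. With $A=|p|^2+|q|^2+(1-c^2)\mu$ and $x=-2c\,p\cdot q$, we have $|A+x|\asymp|A|\asymp|p|^2+|q|^2+|\mu|$ and
$$\frac1{A+x}=\sum_{i<j}\frac{(-x)^i}{A^{i+1}}+\frac{(-x)^j}{A^j(A+x)}.\tag{2.4}$$
The $i$-th term of the sum annihilates angular momentum $m$ unless $|m|\le i$ and $m-i$ is even.

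**Lemma 2.1.** **(1°)** *A kernel bounded by*
$$\mathsf k_a(p,q)=\frac{(\langle p\rangle/\langle q\rangle)^a}{\langle p\rangle^2+\langle q\rangle^2}$$
*defines a bounded operator on $H^r(\mathbb C)$ if $|a+r|<1$. Hence $B$ is bounded on $\mathcal H^r$ for $|r|<1$. On angular momenta $|m|\ge j$, the operator $B^\zeta$ is bounded on $H^r$ for $|r|<j+1$.*

**(2°)** *Let $Y\not\subset X_\rho$ be an intersection of collision planes. On a slab $\{|\pi_YP|\le R\}$, the fibers of $\pi_\rho$ have bounded diameter and $\langle P\rangle\asymp\langle\pi_\rho P\rangle$.*

*Proof.* For (1°), apply the Schur test with the function $\langle q\rangle^{-1}$, as in [10]. It reduces to $\int_0^\infty y^{a+r}(1+y^2)^{-1}dy<\infty$. The last term of (2.4) is $O(\mathsf k_a)$ for all $|a|\le j$, which gives the remaining assertions. Part (2°) holds because $\pi_Y$ is injective on the complex line $X_\rho^\perp$. ∎

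**Lemma 2.2.** *Let $L\ge0$ be self-adjoint, with the scale of norms $\|x\|_r=\|e^{rL/2}x\|$. Suppose that $V$ has norm at most $C$ on each space of the scale with $r$ in an interval $I$. There is a family $U(s)=e^{s(L+V)}$ such that*
$$\|U(s)x\|_{r'}\le e^{C|s|}\|x\|_r\qquad(r,r'\in I,\ \ 2\operatorname{Re}s\le r-r').$$
*In the interior of this half-plane, $U$ is holomorphic and $U'=(L+V)U$. For $s\le0$ it is the usual semigroup.*

*Proof.* Take the Dyson series
$$U(s)=\sum_{n\ge0}s^n\int_{t_0+\dots+t_n=1}e^{st_nL}V\cdots Ve^{st_0L}.$$
The factor $e^{st_iL}$ is a contraction from index $\varrho$ to index $\varrho+t_i(r'-r)$. So the $n$-th term has norm at most $(C|s|)^n/n!$, and the series can be differentiated term by term. ∎

From now on $L$ is multiplication by $\log\langle P\rangle^2$. For $|\lambda|=1$, Lemma 2.2 applies to $\Gamma$ on $\mathcal H^r$ with $|r|<1$.

Put $\xi_f=TG_\lambda f$. By Cauchy–Schwarz, $f\mapsto\xi_f$ is bounded from $H^r$ to $\mathcal H^{r+1}$ for $r\ge0$. For $u\ge0$ define
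$$\mathcal B_\lambda(u;h,f)=4\pi\,(\xi_{\bar h},e^{-u\Gamma(\lambda)}\xi_f),\tag{2.5}$$
where the conjugate is taken in momentum space. This is holomorphic in $\lambda$. With the unitary dilation $f_a(P)=a^{N/2}f(\sqrt aP)$,
$$\mathcal B_{a\lambda}(u;h,f)=a^{-1-u}\mathcal B_\lambda(u;h_a,f_a).\tag{2.6}$$
Consequently,
$$|\mathcal B_\lambda(u)|\lesssim e^{C_0u}|\lambda|^{-1-u}\|h\|\|f\|\qquad(u\ge0,\ \lambda\in\Sigma).\tag{2.7}$$
By (2.2) and analytic continuation, (1.1) holds for all $\lambda\in\Sigma$ with $|\lambda|>e^{\theta+C_0}$.

The coefficient $a_n=4\pi(\xi_{\bar h},(-\Gamma)^n\xi_f)$ is the sum of all renormalized diagrams with $n+1$ vertices.

## 3 Cancellation of the leading renormalon

The function $B\xi_f$ typically decays only like $|p|^{-2}$ transversally to a flat. The family of diagrams $(B\xi_{\bar f},e^{-uD}B\xi_f)$ then blows up at $u=-1$. This section shows that the full sum does not.

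**Theorem 3.1.** *Let $\lambda\in\Sigma$, $|\lambda|=1$ and $f\in H^1$. The function $\xi_f(s)=e^{s\Gamma}\xi_f$, $s\le0$, extends holomorphically to $\{\operatorname{Re}s<1\}$ with values in $\mathcal H$. For $\operatorname{Re}s\le1-\varepsilon$,*
$$\|\xi_f(s)\|\le C(\varepsilon)e^{C(\varepsilon)|s|}\|f\|_{H^1}.$$
*If $N=3$ and $f\in H^2$ is symmetric, the same holds with $3/2$ in place of $1$ and $H^2$ in place of $H^1$.*

Since $\Gamma$ is symmetric,
$$\mathcal B_\lambda(u)=4\pi\big(\xi_{\bar h}(-u/2),\,\xi_f(-u/2)\big).\tag{3.1}$$
Together with (2.6), Theorem 3.1 therefore proves Theorem 1.1 (1°) for the resolvent.

### 3.1 A space with logarithmic tails

Put $\ell(p)=\log\langle p\rangle^2$ and $\Phi_j(p)=\ell(p)^j/(\pi\langle p\rangle^2)$. For a function $\phi$ on a flat $Y$, let
$$(\mathcal P^Y_j\phi)_\sigma(k,p)=\kappa^{-2}\Phi_j(p/\kappa)\,\phi(k)\qquad(\sigma\in\mathcal E_Y),$$
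with all other components zero. Integration in $p$ gives, for $b<1$,
$$\int|(\mathcal P^Y_j\phi)_\sigma|^2\,\langle P\rangle^{2b}\langle\pi_YP\rangle^{2r-2b}\,dP\lesssim\|\phi\|_{H^{r-1}}^2.\tag{3.2}$$

For $1<r<2$ define
$$\mathcal Y^r=\mathcal H^r\oplus\bigoplus_Y\bigoplus_{j=0}^{n_Y-2}H^{r-1}(Y).$$
For $x=(\xi^0,\phi)\in\mathcal Y^r$ put
$$\mathsf Jx=\xi^0+\sum_{Y,j}\mathcal P^Y_j\phi^Y_j .$$
By (3.2), $\mathsf J$ is bounded into $\mathcal H^b$ for all $b<1$. The operator $L$ acts on each summand of $\mathcal Y^r$. Let $\mathsf J^Yx$ be $\mathsf Jx$ with the terms of the flat $Y$ omitted.

**Lemma 3.2.** *Let $1<r<2$, let $\sigma\ne\tau$ belong to $\mathcal E_Y$, and put $\eta=(\mathsf J^Yx)_\tau$. Then $\int|\eta(k,q)|\log(2+|q|)\,dq<\infty$ for almost every $k$. The maps*
$$x\mapsto\operatorname{tr}^Y_\tau x:=\int\eta(\cdot,q)\,dq\in H^{r-1}(Y),\qquad x\mapsto B_{\sigma\tau}\eta-(\mathcal P_0^Y\operatorname{tr}^Y_\tau x)_\sigma\in H^r(X_\sigma)$$
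*are bounded on $\mathcal Y^r$.*

*Proof.* In scaled variables, the second map has kernel $E/\pi$, where
$$E(p,q)=\frac1{A+x'}-\frac1{\langle p\rangle^2},\qquad|E|\lesssim\frac{\langle q\rangle}{\langle p\rangle^2(\langle p\rangle+\langle q\rangle)}\lesssim\mathsf k_{-1}+\mathsf k_{-2},\tag{3.3}$$
and $x'=-2c\,p\cdot q$. For $\eta\in H^r$, the assertions follow from Lemma 2.1 and Cauchy–Schwarz.

It remains to treat $\eta=(\mathcal P^{Y'}_j\phi)_\tau$ with $Y'\ne Y$. Write $k'=\pi_{Y'}(k+qe^Y_\tau)$. The vectors $e^Y_\tau$ and $e^{Y'}_\tau$ are not parallel. Hence $q\mapsto k'$ is an affine similarity onto its image, with a ratio $\delta>0$.

On $\{|q|>2\kappa/\delta\}$ we have $|k'|\ge\delta|q|/2$, so $\langle k'\rangle\asymp\langle P\rangle$. This part of $\eta$ lies in $H^r$ by (3.2).

On $\{|q|\le2\kappa/\delta\}$ we have $\langle P\rangle\asymp\kappa$, and $\int\langle k'\rangle^{-r}dq\lesssim\kappa^{2-r}$ because $r<2$. Cauchy–Schwarz and (3.2) with $b=r/2$ give
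$$\int\kappa^{2r-2}\Big(\int_{|q|\le2\kappa/\delta}|\eta|\,dq\Big)^2dk\lesssim\int|\eta|^2\langle P\rangle^r\langle k'\rangle^r\,dP\lesssim\|\phi\|^2_{H^{r-1}}.$$
In this region $|E|\lesssim\langle p\rangle^{-3}$ in scaled variables, and $\langle p\rangle^{-3}\in H^r(\mathbb C)$. This proves the lemma. ∎

**Lemma 3.3.** *For $j=0,1$ there are constants $\gamma_{ij}$, depending only on $c$, such that*
$$B^\zeta\Phi_j=\frac{\Phi_{j+1}}{j+1}+\sum_{i\le j}\gamma_{ij}\Phi_i+O\big(\langle p\rangle^{-4}(1+\ell)^2\big).$$
*Also $\log(|p|^2+\zeta)\,\Phi_j=\Phi_{j+1}$ up to an error of the same size.*

*Proof.* The second assertion is immediate. For the first we may assume $|p|\ge2$. Replacing $\zeta$ by $0$ costs $O(|p|^{-4}\ell^{j+1})$. Next,
$$B^0\Phi_j(p)=\frac1{\pi|p|^2}\int\Phi_j(q)\,\mathsf g(|q|/|p|)\,dq,$$
where $\mathsf g(y)$ is the mean of $(1+y^2-2cy\cos\varphi)^{-1}$ over $\varphi$. Write $\mathsf g=1_{\{y<1\}}+\mathsf g_1$, so that $\mathsf g_1=O(\min(y^2,y^{-2}))$.

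The indicator contributes $\ell^{j+1}/((j+1)\pi|p|^2)$. In the term with $\mathsf g_1$, replace $\Phi_j(q)$ by $(\log|q|^2)^j/(\pi|q|^2)$, again at a cost $O(|p|^{-4}\ell^{j+1})$. By scaling, what remains is $|p|^{-2}$ times a polynomial of degree at most $j$ in $\log|p|^2$. ∎

Let $B_Y$ retain the entries $B_{\sigma\tau}$ with $\sigma,\tau\in\mathcal E_Y$, so that $B=\sum_YB_Y$. Lemma 3.3 gives
$$(D-B_Y)\mathcal P^Y_j\phi=\mathcal P^Y_jL\phi+\Big(1-\frac{n_Y-1}{j+1}\Big)\mathcal P^Y_{j+1}\phi-(n_Y-1)\sum_{i\le j}\gamma_{ij}\mathcal P^Y_i\phi+\mathsf e_j\phi,\tag{3.4}$$
where $\mathsf e_j:H^{r-1}(Y)\to\mathcal H^r$ is bounded for $r<3$. The coefficient of $\mathcal P^Y_{j+1}$ vanishes at $j=n_Y-2$. This is the cancellation on which Theorem 3.1 rests.

### 3.2 Proof of Theorem 3.1 for general $N$

Call $x$ *compatible* if, for each flat $Y$, the trace $\operatorname{tr}^Y_\sigma x$ is the same for all $\sigma\in\mathcal E_Y$.

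**Step 1.** We lift $\Gamma$ to $\mathcal Y^r$. Start from
$$\Gamma\mathsf Jx=D\xi^0+\sum_{Y,j}(D-B_Y)\mathcal P^Y_j\phi^Y_j-\sum_YB_Y\mathsf J^Yx.$$
Apply (3.4) to the middle sum and Lemma 3.2 to the last. For compatible $x$, the singular part of $B_Y\mathsf J^Yx$ is
$$\mathcal P^Y_0\Big(\frac{n_Y-1}{n_Y}\sum_{\sigma\in\mathcal E_Y}\operatorname{tr}^Y_\sigma x\Big),$$
and this expression makes sense for every $x$. Collect the coefficients of the $\mathcal P^Y_j$ and the remainders in $\mathcal H^r$. We obtain an operator $V$, bounded on $\mathcal Y^r$ locally uniformly in $r\in(1,2)$, such that
$$\Gamma\mathsf Jx=\mathsf J(L+V)x\qquad\text{for compatible }x.\tag{3.5}$$

**Step 2.** We show that if $x\in\mathcal Y^r$ is compatible, then so is $(L+V)x$, which lies in $\mathcal Y^{r'}$ for $1<r'<r$.

Put $\xi=\mathsf Jx$ and fix $\sigma\ne\sigma'$ in $\mathcal E_Y$. The terms $\mathcal P^Y_j$ are the same in both components. By (3.5), we must therefore prove
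$$\int\big[(\Gamma\xi)_\sigma-(\Gamma\xi)_{\sigma'}\big](k,p)\,dp=0\quad\text{for almost every }k.\tag{3.6}$$

For $\rho\notin\mathcal E_Y$,
$$\int(B_{\sigma\rho}\xi_\rho)(k,p)\,dp=\frac1\pi\int_{Y^\perp}\frac{\xi_\rho(\pi_\rho(k+Q))}{|k+Q|^2+\lambda}\,dQ,$$
which does not depend on $\sigma$. This integral converges absolutely for almost every $k$. Indeed, use Cauchy–Schwarz on a slab, Lemma 2.1 (2°), the fact that $\xi\in\mathcal H^{1/2}$, and $\int_{Y^\perp}\langle Q\rangle^{-5}dQ<\infty$.

All entries of $B_Y$ have the same kernel. So the remaining terms in (3.6) equal $(D+B^\zeta)\eta$ in scaled variables, where $\eta=\xi_\sigma-\xi_{\sigma'}$. Compatibility says that $\int\eta\,dq=0$. Hence $B^\zeta\eta=\pi^{-1}\int E\eta\,dq$.

By (3.3), $\int|E|\,dp\lesssim\log(2+|q|)$. Completing the square gives
$$\frac1\pi\int E(p,q)\,dp=-\log(|q|^2+\zeta)-\log(1-c^2).$$
Since $D=\log\kappa^2+\log(|q|^2+\zeta)$, Fubini's theorem yields
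$$\int(D+B^\zeta)\eta=\big(\log\kappa^2-\log(1-c^2)\big)\int\eta=0.$$
This proves (3.6).

**Step 3.** The vector $x=(\xi_f,0)$ lies in $\mathcal Y^r$ for all $r<2$. It is compatible, since each trace on $Y$ equals $(2\pi)^{-1}\int_{Y^\perp}G_\lambda f(k+Q)\,dQ$. By Steps 1 and 2,
$$\mathsf J(L+V)^nx=\Gamma^n\xi_f\qquad(n\ge0).$$

Fix a small $\delta>0$. By Lemma 2.2, $x(s)=e^{s(L+V)}x$ is holomorphic in $\mathcal Y^{1+\delta}$ for $\operatorname{Re}s<1/2-\delta$. By the same lemma, $e^{s\Gamma}$ maps $\mathcal H^{1-\delta}$ to $\mathcal H$ in that half-plane. Thus $e^{s\Gamma/2}\mathsf Jx(s/2)$ is holomorphic for $\operatorname{Re}s<1-2\delta$ and obeys the stated bound.

Its derivatives at $0$ are $\Gamma^n\xi_f$. These are also the derivatives of $e^{s\Gamma}\xi_f$, which is holomorphic for $\operatorname{Re}s<1/2$ by Lemma 2.2. So the two functions agree. ∎

The same argument gives a fact needed in Section 5:
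$$\xi_f(s)=\mathsf Jx(s),\quad\text{with }x(s)\text{ holomorphic in }\mathcal Y^{3/2}\text{ for }\operatorname{Re}s<1/4.\tag{3.7}$$

### 3.3 Proof of Theorem 3.1 for three bosons

There is now one flat. The three components of $\xi_f\in\mathcal H^3$ coincide, and $\Gamma=D-2B^\zeta$ in scaled variables. We decompose by angular momentum in $p$.

**Case $|m|\ge2$.** Lemmas 2.1 and 2.2 apply directly, for $|r|<3$.

**Case $m=0$.** By (2.4) with $j=2$, the kernel $E$ can be replaced by one that is $O(\mathsf k_{-2})$. So Lemma 3.2 holds for $1<r<3$, as does (3.4). Compatibility is automatic. Hence $x(s)$ exists for $\operatorname{Re}s<1$, and the required extension is $e^{s\Gamma/3}\mathsf Jx(2s/3)$.

**Case $|m|=1$.** Put $\mathfrak m(\xi)=\int p\,\xi(k,p)\,dp$, regarding $p$ as a vector in $\mathbb R^2$. The three values $\mathfrak m((\xi_f)_\sigma)$ are equal by symmetry. They add up to zero because $\sum_\sigma e^Y_\sigma=0$. So they vanish.

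With $x=p\cdot q$, let $\widetilde B$ have the kernel
$$\frac1\pi\Big(\frac x{\langle p\rangle^4}-\frac x{A^2}-\frac{x^3}{A^3(A+x)}\Big)=O(\mathsf k_{-3}).$$
It is bounded on $H^r$ for $2<r<4$. By (2.4), it agrees with $B^\zeta$ on $\ker\mathfrak m$ in this sector.

We claim that $\Gamma$ preserves $\ker\mathfrak m$. We have $A+x=|p+q/2|^2+\frac34(|q|^2+\zeta)$. A shift of variables then gives
$$\frac1\pi\int_{|p|<R}\frac{p\,dp}{A+x}=\frac q2\log(|q|^2+\zeta)+C_R\,q+o(1)\qquad(R\to\infty),$$
with $C_R$ independent of $q$. The left side differs from $\int_{|p|<R}p\,\widetilde B(p,q)\,dp$ by a multiple of $q$, and the latter integral is $O(\langle q\rangle\log(2+|q|))$. By dominated convergence, $\mathfrak m(\xi)=0$ implies $\mathfrak m(B^\zeta\xi)=\frac12\mathfrak m(D\xi)$. This proves the claim.

Hence $\widetilde\Gamma=D-2\widetilde B$ has the same powers as $\Gamma$ on this component of $\xi_f$. Apply Lemma 2.2 to $\widetilde\Gamma$ for $2<r<3$, and to $\Gamma$ for $0\le r<2$. The required extension is $e^{2s\Gamma/3}e^{s\widetilde\Gamma/3}\xi_f$. ∎

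## 4 Three-body renormalons

This section proves Theorem 1.1 (2°)(b) and (c). The method is used again in Section 5. By (2.6) we may take $\lambda=1$. Write $\xi=\xi_f$, which is a Schwartz function.

Now $\Gamma$ is self-adjoint and bounded below, and $\mathcal B_1(u)=4\pi\int e^{-u\gamma}\nu_\xi(d\gamma)$ for the spectral measure $\nu_\xi$ of $\xi$. Suppose that $\mathcal B_1$ is holomorphic in $\{\operatorname{Re}u>-R\}$ and near $-R$. Its Taylor series at $0$ then has radius greater than $R$. Since the coefficients are moments of $\nu_\xi$,
$$\xi\in\operatorname{Dom}(e^{s_0\Gamma})\quad\text{for some }s_0>R/2.\tag{4.1}$$

We shall contradict (4.1) with test vectors $\Omega_w$ satisfying
$$\Gamma\Omega_w=\frac{d}{dw}\Omega_w+\mathsf r_w .$$
Put $\xi(s)=e^{s\Gamma}\xi$. Differentiating $v\mapsto(\Omega_v,\xi(w-v))$ gives
$$(\Omega_w,\xi)=(\Omega_{w_0},\xi(w-w_0))-\int_{w_0}^w(\mathsf r_v,\xi(w-v))\,dv.\tag{4.2}$$
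We justify this for $w$ near $w_0$ and then continue analytically in $w$.

For $m\in\{1,2\}$, put $m^*=(m+1)/2$ and $\mathsf p_w(p)=p^m|p|^{2w-1-m}$. Integrals against $\mathsf p_w$ are performed in the angle first.

**Lemma 4.1.** *Let $c=-1/2$, and let $\mu$ lie in a compact subset of $(0,\infty)$.*

**(1°)** *For $0<\operatorname{Re}w<m^*$, we have $B^0\mathsf p_w=M_m(w)\mathsf p_w$. The function*
$$M_m(w)-\frac{(-1/2)^m}{m^*-w}$$
*is holomorphic for $0<\operatorname{Re}w<m^*+1$.*

**(2°)** *The function $(B^\mu-B^0)\mathsf p_w$ extends holomorphically to that strip. It is $O(|p|^{2\operatorname{Re}w-3})$ for $|p|\ge1$, and $O(|p|^{2\operatorname{Re}w-1}+1)$ for $|p|\le1$.*

**(3°)** *Let $m=2$ and $\mathsf u_w(p)=p^2\langle p\rangle^{2w-3}$. Then $(B^1-M_2(w))\mathsf u_w$ extends holomorphically to $0<\operatorname{Re}w<5/2$. It is locally Lipschitz in $p$ and is $O(\langle p\rangle^{2\operatorname{Re}w-3})$.*

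*Proof.* By scaling,
$$M_m(w)=\int_0^\infty y^{2w}\,\frac1\pi\int_0^{2\pi}\frac{\cos m\varphi\,d\varphi}{1+y^2+y\cos\varphi}\,dy.$$
The normalized angular integral is $2(-1/2)^my^{-m-2}+O(y^{-m-4})$ as $y\to\infty$. This gives (1°).

By (2.4), the operator $B^\mu-B^0$ acts on angular momentum $m$ through a kernel bounded by a constant times
$$\frac{(|p||q|)^m}{(|p|^2+|q|^2)^{m+1}(1+|p|^2+|q|^2)}.$$
Integration gives (2°).

For (3°), put $\mathsf d_w=\mathsf u_w-\mathsf p_w$. For $|q|\ge1$ it is $O(|w-3/2|\,|q|^{2\operatorname{Re}w-3})$. The bound for $|p|\ge1$ follows from (1°), (2°), (2.4) and
$$(B^1-M_2)\mathsf u_w=B^1\mathsf d_w+(B^1-B^0)\mathsf p_w-M_2\mathsf d_w .$$

For bounded $p$ and large $q$, use (2.4) with $j=4$. The part of the kernel of $B^1$ that acts on $\mathsf u_w$ is $(p\cdot q)^2/(\pi|q|^6)+O(|q|^{-6})$, and this expansion can be differentiated in $p$. So the only pole of $B^1\mathsf u_w$ is $\frac14p^2/(\frac32-w)$. It equals the pole of $M_2(w)\mathsf u_w$. ∎

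*Proof of Theorem 1.1 (2°)(b) and (c).* In case (b), take $m=1$, $\alpha=-1$, and any $\epsilon\in\mathbb C^3$ with $\sum_\sigma\epsilon_\sigma=0$. In case (c), take $m=2$, $\alpha=2$ and $\epsilon=(1,1,1)$. In both cases
$$\sum_{\tau\ne\sigma}\epsilon_\tau=\alpha\epsilon_\sigma,\qquad\alpha(-1/2)^m=1/2 .$$
Assume (4.1) with $s_0>m^*$.

By Lemma 4.1 (1°), the equation $W'=-\alpha M_mW$ has a solution $W(w)=(m^*-w)^{1/2}\mathsf h(w)$, with $\mathsf h$ holomorphic and nowhere zero. For $\chi\in C_c^\infty(Y)$ set
$$(\Omega_w)_\sigma(k,p)=W(w)\,\epsilon_\sigma\,\chi(k)\,\mathsf p_w(p).$$
Since $\log|p|^2\,\mathsf p_w=\partial_w\mathsf p_w$, the remainder is
$$(\mathsf r_w)_\sigma=W(w)\epsilon_\sigma\chi(k)\Big[\log(1+\mu/|p|^2)\,\mathsf p_w-\alpha(B^\mu-B^0)\mathsf p_w\Big],\qquad\mu=|k|^2+1.$$
The vector $\Omega_w$ lies in $\mathcal H^{-m}$ for $0<\operatorname{Re}w<m/2$. By Lemma 4.1 (2°), $\mathsf r_w/W(w)$ is holomorphic in $\mathcal H^{-m}$ for $0<\operatorname{Re}w<1+m/2$. This strip contains $m^*$.

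Only the component of $\xi$ with angular momentum $-m$ enters (4.2). On this sector, Lemmas 2.1 and 2.2 show that $e^{-m\Gamma/2}$ maps $\mathcal H$ to $\mathcal H^m$. So this component of $\xi(s)$ is holomorphic in $\mathcal H^m$ for $\operatorname{Re}s<s_0-m/2$.

Choose $w_0\in(0,m/2)$ with $m/2-w_0<s_0-m^*$. Then (4.2) holds for $w_0\le w<m/2$, and by analyticity for $w_0\le w<m^*$.

The derivative of the right side of (4.2) stays bounded as $w\uparrow m^*$. The left side is $(m^*-w)^{1/2}$ times a holomorphic function. That function must therefore vanish at $m^*$:
$$\sum_\sigma\epsilon_\sigma\iint\chi(k)\,p^m\,\xi_\sigma(k,p)\,dp\,dk=0.$$
The same holds with $\bar p^m$ in place of $p^m$.

Return to position space. In case (b), the three functions $x\mapsto F(y+xe^Y_\sigma)$, $y\in Y$, have equal gradients at $0$. These gradients add up to zero, so they vanish. In case (c), the traceless part of the Hessian vanishes. Both conclusions contradict the hypotheses. ∎

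## 5 The four-body renormalon

We now prove Theorem 1.1 (2°)(a), again with $\lambda=1$. The scalar $M_m$ is replaced by an operator. Its residue has the integer eigenvalue $5$, so the square root of Section 4 is absent. We shall find a logarithm in its place.

Let $Z=\{z^1=z^2=z^3=z^4\}$, and let $\mathcal E_Z$ be the six pairs in $\{1,2,3,4\}$. For $\sigma\in\mathcal E_Z$, write $X_\sigma=Z\oplus X'_\sigma$ orthogonally and $P=K+Q$. Then $X'_\sigma\cong\mathbb C^2$.

There are three flats $Y$ with $Z\subset Y\subset X_\sigma$. Each gives an orthonormal basis $(n^Y,e^Y_\sigma)$ of $X'_\sigma$, where $n^Y$ is a real unit vector in $Y$.

### 5.1 The Mellin symbol

A *profile* is a family $a=(a_\sigma)_{\sigma\in\mathcal E_Z}$ of Borel functions. Here $a_\sigma$ is defined on the complex projective line of $X'_\sigma$, with the three *marked points* $\mathbb Ce^Y_\sigma$ removed. In the chart of $Y$ we write $a^Y_\sigma(q)=a_\sigma(n^Y+qe^Y_\sigma)$. The marked point of $Y$ is then $q=\infty$.

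Let $\mathcal A$ be the Banach space of bounded profiles with the following property. In each chart, the mean of $a^Y_\sigma$ over $\{|q|=y\}$ equals a constant $a^Y_\sigma(\infty)$ plus $O(y^{-1/2})$. The norm is the supremum plus the best constant in this bound. The condition holds at any marked point near which $a_\sigma$ is Lipschitz. Let $\mathcal A_s$ be the subspace invariant under permutations of $\{1,2,3,4\}$.

Put $\omega[a,w]_\sigma(Q)=|Q|^{2w-2}a_\sigma(Q)$. Let $B_Z^\mu$ consist of the entries of $B$ within $\mathcal E_Z$, acting in $Q$, with $|K|^2+1$ replaced by $\mu$. By homogeneity, for $1/4<\operatorname{Re}w<1$,
$$B^0_Z\,\omega[a,w]=\omega[M(w)a,w].$$
The entries of $M(w)$ are given in the chart of $Y=X_\sigma\cap X_\tau$ by
$$(M_{\sigma\tau}(w)a)^Y(p)=\langle p\rangle^{2-2w}B^1\big[\langle\cdot\rangle^{2w-2}a^Y_\tau\big](p).$$

**Lemma 5.1.** *The map*
$$a\mapsto M_{\sigma\tau}(w)a-\frac{a^Y_\tau(\infty)}{1-w}$$
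*extends to a holomorphic family of bounded operators on $\mathcal A$ for $1/4<\operatorname{Re}w<5/4$.*

*Proof.* Write $a^Y_\tau=a^Y_\tau(\infty)+a_1+a_2$. Here $a_1$ is radial and $O(\langle q\rangle^{-1/2})$, and $a_2$ is bounded with zero circle means.

The contribution of $a_1$ converges absolutely in the strip and is $O(\langle p\rangle^{-1/2})$. For $a_2$ use (2.4) with $j=1$. Its contribution is bounded and has zero circle means.

The constant contributes a radial function. With $\delta=1/\langle p\rangle$, this function is $a_\tau^Y(\infty)$ times
$$\frac1\pi\int\frac{(\delta^2+|q|^2)^{w-1}\,dq}{1-c^2\delta^2+|q|^2-2c\sqrt{1-\delta^2}\,\operatorname{Re}q}.$$
In the strip,
$$\big|(\delta^2+|q|^2)^{w-1}-|q|^{2w-2}\big|\lesssim\delta^{1/2}|q|^{2\operatorname{Re}w-5/2}.$$
So the integral differs from its value at $\delta=0$ by a holomorphic term of size $O(\delta^{1/2})$. The value at $\delta=0$ is a holomorphic function plus
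$$\frac1\pi\int_{|q|>1}|q|^{2w-4}\,dq=\frac1{1-w}.$$

For bounded $p$, the $p$-gradient of the kernel of $B^1$ is $O(\langle q\rangle^{-3})$. Hence all contributions are Lipschitz near the other two marked points. These bounds are locally uniform in $w$, so pointwise holomorphy implies holomorphy in norm. ∎

On $\mathcal A_s$, the pole of $M(w)$ is therefore $5\Pi/(1-w)$. Here $\Pi a$ is the constant profile equal to the mean of the five numbers $a_\tau^{X_\sigma\cap X_\tau}(\infty)$, $\tau\ne\sigma$. Thus $\Pi$ is a projection onto $\mathbb C\mathbf 1$.

### 5.2 Nontrivial monodromy

Consider the equation
$$a'(w)=-M(w)a(w)\qquad\text{in }\mathcal A_s.\tag{5.1}$$
With $t=1-w$, it reads $\dot a=(5\Pi/t+\sum_{j\ge0}A_jt^j)a$. The Frobenius method [9, Chapter 4] gives a fundamental solution
$$\mathsf P(t)\,t^{5\Pi}(I+\mathcal N\log t),\qquad\mathcal N=\Pi\mathcal N(I-\Pi),\tag{5.2}$$
with $\mathsf P$ holomorphic near $0$ and $\mathsf P(0)=I$.

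The proof for matrices applies unchanged. The coefficients of $\mathsf P$ solve
$$(n-5\operatorname{ad}\Pi)\mathsf P_n=\sum_{j<n}A_j\mathsf P_{n-1-j}-\mathsf P_{n-5}\mathcal N .$$
The operator on the left has an inverse of norm $O(1/n)$, except at $n=5$. At that order $\mathcal N$ absorbs the obstruction. Convergence follows by majorants.

**Proposition 5.2.** $\mathcal N\ne0$.

*Proof.* We insert the three-body square root of Section 4 into (5.1).

Let $-1<\operatorname{Re}\nu<1/4$. For each of the four triple flats $Y\supset Z$, define
$$a^{\nu,Y}_\sigma(kn^Y+pe^Y_\sigma)=p^2\,\bar k^2\,|k|^{2\nu-2}\,(|k|^2+|p|^2)^{-1-\nu}\qquad(\sigma\in\mathcal E_Y),$$
with the other components zero. Put $a^\nu=\sum_Ya^{\nu,Y}$. It belongs to $\mathcal A_s$ when $\nu>0$. For $0<\nu<1/4$ and $0<|t|<1/8$, define $\varrho$ by
$$M(1-t)a^\nu=2M_2(v)a^\nu+\varrho(t,\nu),\qquad v=\tfrac12-\nu-t.\tag{5.3}$$

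**Step 1.** We show three things.

- The function $t\varrho(t,\nu)$ extends holomorphically, with values in $\mathcal A_s$, to $|t|<1/8$ and $-1<\operatorname{Re}\nu<1/4$.
- It stays bounded as $\nu\downarrow-1$, locally uniformly in $t$.
- Its value at $t=0$ is $\gamma(\nu)\mathbf 1$, where $\gamma(\nu)$ has a positive limit as $\nu\downarrow-1$.

Consider $M_{\sigma\tau}(w)a^{\nu,Y}$ with $\tau\in\mathcal E_Y$ and $w=1-t$.

First let $\sigma\in\mathcal E_Y$. In the chart of $Y$ we have $\langle q\rangle^{2w-2}a_\tau^{\nu,Y}=\mathsf u_v(q)$. The two choices of $\tau$ produce the first term of (5.3). Each leaves the remainder
$$\langle p\rangle^{2-2w}(B^1-M_2(v))\mathsf u_v .$$
By Lemma 4.1 (3°), this is holomorphic, locally Lipschitz and $O(\langle p\rangle^{-2-2\operatorname{Re}\nu})$. Its circle means vanish. So it is bounded in $\mathcal A$, including as $\nu\downarrow-1$.

Next let $\sigma\notin\mathcal E_Y$, and work in the chart of $Y'=X_\sigma\cap X_\tau$. The function $a^{\nu,Y}_\tau$ is smooth on the projective line except at one finite point $q_0$. Near $q_0$ it is a smooth function times
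$$(\bar q-\bar q_0)^2\,|q-q_0|^{2\nu-2}.$$
Split it with a smooth cutoff around $q_0$.

The displayed factor has zero mean on circles centered at $q_0$. Hence the part near $q_0$ acts as a bounded functional on $C^1$, uniformly as $\nu\downarrow-1$. Its contribution is holomorphic, smooth in $p$, and $O(\langle p\rangle^{-2\operatorname{Re}w})$.

Lemma 5.1 applies to the other part. Its only pole is $a_\tau^{\nu,Y}(e^{Y'}_\tau)/t$. Write $e^{Y'}_\tau=kn^Y+pe^Y_\tau$. Then $k$ and $p$ are real and $k\ne0$, so the numerator is $p^2|k|^{2\nu}$. This is nonnegative for real $\nu$. When $Y'$ is a triple flat, $p=1/3$ and it is positive. Summing these terms completes Step 1.

**Step 2.** Put $\varepsilon=1+\nu$. By Lemma 4.1 (1°), the equation $\dot W=2M_2(v)W$ has a solution
$$W=(\varepsilon+t)^{1/2}\,\mathsf h(\varepsilon+t),$$
where $\mathsf h$ is holomorphic and nowhere zero on $\{-1<\operatorname{Re}(\cdot)<3/2\}$.

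Suppose that $\mathcal N=0$. Then the fundamental solution $\mathsf U=\mathsf P(t)t^{5\Pi}$ is single-valued. For $0<\nu<1/4$, (5.3) gives
$$\mathsf U^{-1}W\varrho=-\partial_t(\mathsf U^{-1}Wa^\nu),$$
which has no residue at $t=0$. Applying $\Pi$, we find
$$\partial_t^5\big[W\cdot\Pi\,\mathsf P(t)^{-1}\,t\varrho(t,\nu)\big]_{t=0}=0.\tag{5.4}$$
By Step 1, the left side is holomorphic in $\nu$ for $-1<\operatorname{Re}\nu<1/4$. So (5.4) holds throughout that strip.

Now let $\varepsilon\downarrow0$. By Step 1 and Cauchy's estimates, all terms of the Leibniz expansion are $O(\varepsilon^{-7/2})$ except the one with five derivatives on $(\varepsilon+t)^{1/2}$. That term is
$$5!\binom{1/2}{5}\,\varepsilon^{-9/2}\,\mathsf h(\varepsilon)\,\gamma(\nu)\,\mathbf 1 .$$
This contradicts (5.4). ∎

The range of $\mathcal N$ is therefore $\mathbb C\mathbf 1$. By (5.2), equation (5.1) has an analytic solution on $(1/4,1)$ whose form near $1$ is
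$$a(w)=a^{(0)}(w)+(1-w)^5\log(1-w)\,a^{(1)}(w),\qquad a^{(1)}(1)=\mathbf 1,\tag{5.5}$$
with $a^{(0)}$ and $a^{(1)}$ holomorphic at $1$.

### 5.3 Proof of Theorem 1.1 (2°)(a)

Assume (4.1) with $s_0>1$, and fix $r=0.9$. By Lemma 2.2, $\xi(s)$ is holomorphic in $\mathcal H^r$ for $\operatorname{Re}s<s_0-r/2$.

For $\chi\in C_c^\infty(Z)$ set
$$\Omega_w=\chi(K)\,\omega[a(w),w](Q)$$
on $\mathcal E_Z$, and set the other components to zero. This vector lies in $\mathcal H^{-r}$ for $1/4<w<r/2$.

By (5.1), $\Gamma\Omega_w=\frac d{dw}\Omega_w+\mathsf R_w[a(w)]$, where $\mathsf R_w[a]$ is linear in $a$. With $\omega=\omega[a,w]$ and $\mu=|K|^2+1$, its components are
$$\chi\cdot\big[\log(1+\mu/|Q|^2)\,\omega-(B_Z^\mu-B_Z^0)\omega\big]\quad\text{on }\mathcal E_Z,\qquad-\sum_{\sigma\in\mathcal E_Z}B_{\rho\sigma}(\chi\omega_\sigma)\quad\text{for }\rho\notin\mathcal E_Z.$$

**Step 1.** We show that $a\mapsto(\mathsf R_w[a],\xi(s))$ is a bounded functional on $\mathcal A_s$, holomorphic in $(s,w)$, in the two regions
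$$\{0<\operatorname{Re}w<0.95,\ \operatorname{Re}s<s_0-r/2\},\qquad\{1/2<\operatorname{Re}w<5/4,\ \operatorname{Re}s<1/4\}.\tag{5.6}$$

By (2.3), each entry of $(B_Z^\mu-B_Z^0)\omega$ is bounded by a constant times
$$\|a\|\int_{\mathbb C}\frac{(|k|^2+|q|^2)^{\operatorname{Re}w-1}\,dq}{(|Q|^2+|q|^2)(1+|Q|^2+|q|^2)},\qquad|k|\le|Q|.$$
So the components on $\mathcal E_Z$ are locally square integrable and are $O(|Q|^{2\operatorname{Re}w-4})$ at infinity. They lie in $\mathcal H^{-r}$ for $0<\operatorname{Re}w<1+r/2$. This covers both regions.

For $\rho\notin\mathcal E_Z$, use (2.1). The integrand is supported in a slab $\mathcal S=\{|\pi_ZP|\le R\}$, and $Z^\perp$ has real dimension $6$. By Lemma 2.1 (2°) and Cauchy–Schwarz, for any positive weight $\varpi$ on $X_\rho$,
$$|(B_{\rho\sigma}(\chi\omega_\sigma),\eta)|^2\lesssim\|a\|^2\int_{X_\rho}|\eta|^2\varpi\;\cdot\int_{\mathcal S}\frac{|\pi_{X'_\sigma}P|^{4\operatorname{Re}w-4}}{\langle P\rangle^4\,\varpi(\pi_\rho P)}\,dP.\tag{5.7}$$
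For $\varpi=\langle\cdot\rangle^{2r'}$, the last integral is finite when $0<\operatorname{Re}w<(1+r')/2$. Taking $r'=r$ handles the first region.

In the second region use (3.7). The component in $\mathcal H^{3/2}$ is handled by $r'=3/2$. For $\eta=(\mathcal P^Y_j\phi)_\rho$ take
$$\varpi=\langle\cdot\rangle^{3/2}\langle\pi_Y\cdot\rangle^{3/2}.$$
The first integral in (5.7) is then bounded by (3.2).

Since $Z\not\subset Y$, the map $\pi_Y$ has real rank at least $4$ on $Z^\perp$. Hence, for $\operatorname{Re}w>1/2$, the integrals over $\mathcal S\cap\{|P|\le2^n\}$ satisfy
$$\int\langle\pi_YP\rangle^{-3}\,dP\lesssim2^{3n},\qquad\int|\pi_{X'_\sigma}P|^{8\operatorname{Re}w-8}\,dP\lesssim2^{n(8\operatorname{Re}w-2)}.$$
By Cauchy–Schwarz, the shell $|P|\asymp2^n$ contributes $O(2^{n(4\operatorname{Re}w-5)})$ to the last integral in (5.7). This is summable for $\operatorname{Re}w<5/4$. All the bounds are locally uniform, so holomorphy follows.

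**Step 2.** Choose $w_0\in(1/4,r/2)$ with $r/2-w_0<s_0-1$. The regions (5.6) cover all pairs $(w-v,v)$ with $w_0\le v\le w\le1$. Hence (4.2), with $\mathsf r_v=\mathsf R_v[a(v)]$, extends from $w<r/2$ to all $w\in[w_0,1)$.

By (5.5), $a(w)$ is of class $C^4$ up to $w=1$. So the right side of (4.2) has a bounded fifth derivative as $w\uparrow1$.

Since $\xi$ is a Schwartz function, the left side equals a holomorphic function plus $(1-w)^5\log(1-w)\,\mathsf h(w)$. Here $\mathsf h$ is holomorphic at $1$, and
$$\mathsf h(1)=(\chi\,\omega[\mathbf 1,1],\xi)=\frac3\pi\int_Z\chi(K)\int_{Z^\perp}F(K+P)\,dP\,dK.$$
The inner integral is a nonzero multiple of the Fourier transform of the restriction of $F$ to $Z$. By hypothesis, we can choose $\chi$ with $\mathsf h(1)\ne0$. The fifth derivative of the left side is then unbounded, a contradiction. ∎

## 6 The semigroup

It remains to transfer the results from $\mathcal B_\lambda$ to $b_t$.

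*End of the proof of Theorem 1.1 (1°).* Let $\mathcal C_a$ be the boundary of $\Sigma\cap\{|\lambda|>a\}$, oriented upward. Define
$$b_t(u)=\frac1{2\pi i}\int_{\mathcal C_a}e^{\lambda t}\,\mathcal B_\lambda(u)\,d\lambda\qquad(u\ge0).$$
By (2.7), this does not depend on $a>0$, and $|b_t(u)|\le C(a,t)(e^{C_0}/a)^u\|h\|\|f\|$.

Given $\theta$, take $a>e^{\theta+C_0}$. Inserting (1.1) into the contour formula for $e^{-tH_\theta}$ gives (1.2).

Now take $a=1$. By Theorem 3.1, (3.1) and (2.6), the continuation of $\mathcal B_\lambda(u)$ is $O(|\lambda|^2e^{C|u|})$ on $\mathcal C_1$, in each of the stated closed half-planes. So $b_t$ has the asserted continuation and growth. ∎

Taking $a=1/t$ shows that $|b_t(u)|\lesssim(e^{C_0}t)^u\|h\|\|f\|$ for $u\ge0$. Laplace inversion gives
$$\mathcal B_\lambda(u)=\int_0^\infty e^{-\lambda t}b_t(u)\,dt .$$

*Proof of Theorem 1.1 (3°).* Let $c_n(h,f)$ be the Taylor coefficients of $b_t$ at $0$. They are continuous in $h,f\in H^1$. By (1°), it suffices to show that the pairs $(\varphi,\psi)$ with radius of convergence greater than $R_N$ form a meagre set. Suppose that they do not.

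**Step 1.** For some $R>R_N$ and some $C$, the closed set
$$\{(\varphi,\psi):|c_n(\varphi^{\otimes N},\psi^{\otimes N})|\le CR^{-n}\ \text{for all }n\}$$
has an interior point. Take $N$ finite differences in each variable. This bounds the associated $2N$-linear forms by $C'R^{-n}$ times a product of fixed Schwartz norms. Expanding in products of Hermite functions gives
$$|c_n(h,f)|\le C''R^{-n}\,\|h\|_*\|f\|_*$$
for all symmetric Schwartz functions $h,f$ and a fixed Schwartz norm $\|\cdot\|_*$.

By (2.6), $b_{at}(u;h,f)=a^ub_t(u;h_{1/a},f_{1/a})$. Dilations change Schwartz norms by at most a power of $a$ or $1/a$. Fix $R'\in(R_N,R)$. For some integer $j$ independent of $h$ and $f$, we obtain
$$|b_{t'}(u;h,f)|\le C(h,f)\,(t'^{\,j}+t'^{-j})\qquad(t'>0,\ |u|\le R').$$
Hence
$$(-\partial_\lambda)^j\mathcal B_\lambda(u;h,f)=\int_0^\infty t'^{\,j}e^{-\lambda t'}b_{t'}(u;h,f)\,dt'$$
extends holomorphically to $|u|<R'$.

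**Step 2.** We now work in position space. Let $f$ be smooth and symmetric, with compact support disjoint from all the $X_\sigma$. By (2.2), $H_\theta=-\Delta$ on such functions. With $\tilde f=(1-\Delta)^jf$, we get
$$(H_\theta+1)^{-1}f=(H_\theta+1)^{-j-1}\tilde f .$$
By (1.1) and uniqueness of Laplace transforms in $\theta$,
$$\mathcal B_1(u;f,f)=\frac{(-\partial_\lambda)^j}{j!}\,\mathcal B_\lambda(u;f,\tilde f)\Big|_{\lambda=1}.$$
So $\mathcal B_1(u;f,f)$ is holomorphic for $|u|<R'$.

For $N\ge4$, any nonzero $f\ge0$ now contradicts (2°)(a).

For $N=3$, write the kernel of $G_1$ as $\mathsf G(|z-z'|^2)$. It is a mixture of Gaussians, so $\mathsf G''>0$. Let $z_\sigma$ be the complex coordinate of $z$ along $e^Y_\sigma$. By symmetry,
$$\partial_{\bar x}^2\,F(xe^Y_\sigma)\big|_{x=0}=\frac13\int\mathsf G''(|z|^2)\sum_\tau z_\tau^2\,f(z)\,dz.$$
This is nonzero for a suitable $f$, which contradicts (2°)(c). The proof of Theorem 1.1 is complete. ∎
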